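\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Shi}{\operatorname{Shi}}
\newcommand{\sint}{\sum\nolimits}

\title{Discrete Integrals and Saito's Criterion at One Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suyama and Yoshinaga expressed bases of the logarithmic derivation modules of the
extended Catalan and Shi arrangements of type $A$ by discrete integrals. Their proof
passes to the hyperplane at infinity and uses the primitive derivation. We give a
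short self-contained proof of both of their theorems. At a point with suitably
spaced coordinates, each relevant discrete integral reduces to a single term.
Up to nonzero row factors, the matrix to be tested in Saito's criterion is then a
Vandermonde matrix for the Catalan arrangement, and the Cartan matrix of type $A$
for the Shi arrangement.

\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 52C35; 20F55
\end{abstract}

\section{Introduction}

\subsection{Background}

Fix $\ell\geq 2$, and write $S=\C[x_1,\dots,x_\ell]$ and
$\partial_i=\partial/\partial x_i$. Let $\A$ be a finite set of affine hyperplanes
in $\C^\ell$, each of the form $x_u-x_v=p$ with $u\neq v$. Its cone $c\A$ consists
of the hyperplanes $x_u-x_v-pz=0$ in $\C^{\ell+1}$, together with $z=0$. The
$S[z]$-module $D(c\A)$ of logarithmic derivations consists of the polynomial vector
fields $\delta$ on $\C^{\ell+1}$ such that $\alpha$ divides $\delta\alpha$ for each
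of these linear forms $\alpha$. It always contains
\[
\theta_0=\partial_1+\dots+\partial_\ell
\qquad\text{and}\qquad
\theta_E=z\partial_z+x_1\partial_1+\dots+x_\ell\partial_\ell .
\]

We are concerned with the extended Catalan and Shi arrangements
\begin{align*}
\Cat_\ell(m)&=\{x_u-x_v=p \mid 1\leq u<v\leq\ell,\ -m\leq p\leq m\},\\
\Shi_\ell(m)&=\{x_u-x_v=p \mid 1\leq u<v\leq\ell,\ 1-m\leq p\leq m\},
\end{align*}
where $p$ runs over integers and $m\geq 1$. We also write $\Cat_\ell(0)=\B_\ell$
for the braid arrangement. Edelman--Reiner~\cite{er} and Athanasiadis~\cite{ath}
showed that $D(c\Cat_\ell(m))$ and $D(c\Shi_\ell(m))$ are free.
Yoshinaga~\cite{yos-char} extended this to every root system, using Terao's theorem
on Coxeter multiarrangements~\cite{ter}. These arguments do not exhibit bases.

\subsection{Explicit bases and their proofs}

A basis for $D(c\Shi_\ell(1))$ was found by Suyama and Terao~\cite{st}.
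For all $\ell$ and $m$, and for both families, bases were constructed by Suyama and
Yoshinaga~\cite[Theorems~4.1 and~4.2]{sy}, who discretized an integral formula of
Bandlow and Musiker~\cite{bm}. It is easy to check that their vector fields are
logarithmic. The difficulty is to show that they form a basis. In~\cite{sy} this is
done by setting $z=0$, which turns sums into integrals. The resulting fields are
identified as bases for multiarrangements on $\B_\ell$ by means of the primitive
derivation~\cite{yos-prim}, and Ziegler's theorem~\cite{zie} then lifts the
conclusion to the cone.

Later work offers other ways to treat this step. Feigin, Wang and
Yoshinaga~\cite{fwy} prove the independence of such integrals without the primitive
derivation. They find the lexicographically leading monomial of every entry of the
coefficient matrix, which requires the nonvanishing of beta-type integrals, and
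then compare the terms of the determinant. Kawanoue~\cite{kaw} applies Saito's
criterion directly to the Catalan cone of type $B$, and computes one extreme
coefficient of the determinant. Gao, Liao and Pan~\cite{glp} treat the free cones
between the Linial arrangement and $\Shi_\ell(1)$. They set $z=0$, split off a
Vandermonde determinant, and evaluate the integrands at $t=x_i$. For $\Shi_\ell(1)$
this gives a bidiagonal matrix, and it is the closest precedent we know for the
computation in Section~\ref{sec:shi}. Constructions for all root systems, which
lift bases of multiarrangements, are given in~\cite{aefy,suy}. See
also~\cite{wang,gww} for types $B$ and $D$, and~\cite{gs} for a construction in
type $A$ by Bernoulli polynomials (we have not seen the text of~\cite{gs}).

In this paper we prove the two theorems of~\cite{sy} without passing to leading
terms. The summands of the discrete integrals vanish on strings of consecutive
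points. A sum that stays inside such a string is zero, and this is why the vector
fields are logarithmic. Our observation is that a sum which goes \emph{one step
further} has only one surviving term, and that a single point can be chosen where
this happens in every entry of the matrix. The point is $x_i=(m+1)i$ for
$\Cat_\ell(m)$, and $x_i=mi$ for $\Shi_\ell(m)$. Thus one elementary statement,
Proposition~\ref{prop:short}, yields both tangency and independence. No integrals,
monomial orders, multiarrangements or earlier freeness theorems are needed.

The vector fields and the tangency argument are those of~\cite{sy}. The determinant
criterion is Saito's~\cite{sai}. Finding the linear factors of a determinant and
then fixing the constant by a specialization is a standard technique; see, for
example,~\cite{kra}. What we add is the evaluation at the two points above.

Section~\ref{sec:saito} proves Saito's criterion in the form that we use.
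Section~\ref{sec:int} recalls discrete integrals and evaluates the short ones.
The two theorems are stated and proved in Section~\ref{sec:main}.

\section{Saito's criterion}\label{sec:saito}

For a nonzero vector field $\delta=\sum_i f_i\partial_i$ with $f_i\in S$, put
$\deg\delta=\max_i\deg f_i$. Its homogenization is
\[
\widetilde{\delta}=z^{\deg\delta}\sum_{i=1}^\ell
f_i\Big(\frac{x_1}{z},\dots,\frac{x_\ell}{z}\Big)\partial_i .
\]
We call $\delta$ \emph{tangent} to the hyperplane $x_u-x_v=p$ if the polynomial
$\delta(x_u-x_v)$ vanishes on it. In that case $\widetilde{\delta}(x_u-x_v-pz)$
vanishes on $x_u-x_v-pz=0$. Since also $\widetilde{\delta}z=0$, a field tangent to
all hyperplanes of $\A$ satisfies $\widetilde{\delta}\in D(c\A)$.

The next statement is a special case of Saito's criterion~\cite{sai,ot}.
We include the usual proof.

\begin{Proposition}\label{prop:saito}
Let $\delta_1,\dots,\delta_{\ell-1}$ be polynomial vector fields on $\C^\ell$ that
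are tangent to all hyperplanes of $\A$. Suppose that
\begin{itemize}\itemsep=0pt
\item[$(a)$] $\deg\delta_k\leq d_k$, where $d_1+\dots+d_{\ell-1}=|\A|$;
\item[$(b)$] the matrix $\big(\delta_k(x_j-x_{j+1})\big)_{1\leq j,k\leq\ell-1}$ is
invertible at some point of $\C^\ell$.
\end{itemize}
Then $\deg\delta_k=d_k$ for all $k$, and
$\widetilde{\delta}_1,\dots,\widetilde{\delta}_{\ell-1},\theta_0,\theta_E$ form a
basis of $D(c\A)$.
\end{Proposition}

\begin{proof}
Let $Q$ be the product of the $|\A|+1$ linear forms defining $c\A$. At a point of a
hyperplane of $c\A$, any $\ell+1$ elements of $D(c\A)$ take values in that
hyperplane, and so are linearly dependent. Hence their determinant is divisible
by $Q$.

In the coordinates $x_1-x_2,\dots,x_{\ell-1}-x_\ell,x_\ell,z$, the determinant of
the proposed basis is
\[
J=z\det\big(\widetilde{\delta}_k(x_j-x_{j+1})\big)_{j,k},
\]
because only $\theta_E$ has a $z$-component, and $\theta_0$ is the coordinate field
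of $x_\ell$. By $(b)$, $J$ is nonzero at a point with $z=1$. By $(a)$, its degree
$1+\sum_k\deg\delta_k$ is at most $\deg Q$. Therefore $\deg\delta_k=d_k$ for all
$k$, and $J=cQ$ with $c\in\C^\times$. By Cramer's rule, each $\delta\in D(c\A)$ is
a unique combination of the proposed basis with coefficients $J'/J$, where $J'$ is
a determinant of elements of $D(c\A)$. Since $Q$ divides $J'$, these coefficients
are polynomials.
\end{proof}

\section{Discrete integrals}\label{sec:int}

The operator $F(t)\mapsto F(t+1)-F(t)$ lowers the degree of each nonconstant
polynomial in $\C[t]$ by exactly one. Hence for $f\in S[t]$ there is $F\in S[t]$,
unique up to adding an element of $S$, with $F(t+1)-F(t)=f(t)$. It can be chosen so
that $\deg F\leq\deg f+1$, where $\deg$ is the total degree in
$t,x_1,\dots,x_\ell$. Following~\cite{sy}, we put
\[
\sint_a^b f(t)\,\Delta t=F(b)-F(a),
\qquad
I(f)=\sum_{i,j=1}^\ell\Big(\sint_{x_i}^{x_j}f(t)\,\Delta t\Big)\partial_i .
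\]
The coefficient of $\partial_i$ in $I(f)$ is $\sum_jF(x_j)-\ell F(x_i)$. Thus
\begin{equation}\label{eq:I}
\deg I(f)\leq\deg f+1,
\qquad
I(f)(x_u-x_v)=\ell\big(F(x_v)-F(x_u)\big).
\end{equation}
Our summands will be multiples of the falling powers of
$g(t)=(t-x_1)\cdots(t-x_\ell)$, namely
\[
g(t)^{\underline{n}}=g(t)g(t-1)\cdots g(t-n+1),\qquad g(t)^{\underline{0}}=1 .
\]

\begin{Proposition}\label{prop:short}
Let $n\geq0$, and let $f\in S[t]$ be divisible by $g(t)^{\underline{n}}$.
\begin{itemize}\itemsep=0pt
\item[$(1)$] The field $I(f)$ is tangent to all hyperplanes of $\Cat_\ell(n)$.
\item[$(2)$] For $u\neq v$, we have $I(f)(x_u-x_v)=\ell f(x_u+n)$ on the hyperplane
$x_v=x_u+n+1$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $u\neq v$, in either order, and let $r\geq0$ be an integer. On the hyperplane
$x_v=x_u+r$, formula~\eqref{eq:I} telescopes to
\[
I(f)(x_u-x_v)=\ell\sum_{s=0}^{r-1}f(x_u+s).
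\]
The terms with $s<n$ vanish, since $f(t)$ has the factor $g(t-s)$. No term is left
if $r\leq n$, and only the term $s=n$ is left if $r=n+1$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The Catalan arrangement}

For $0\leq k\leq\ell-2$, let $\zeta_k^m=I\big(t^kg(t)^{\underline{m}}\big)$.

\begin{Theorem}[{\cite[Theorem 4.1]{sy}}]\label{thm:cat}
For all $\ell\geq2$ and $m\geq1$, the module $D(c\Cat_\ell(m))$ has the basis
$\widetilde{\zeta}_0^m,\dots,\widetilde{\zeta}_{\ell-2}^m,\theta_0,\theta_E$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:short}(1), each $\zeta_k^m$ is tangent to all hyperplanes
of $\Cat_\ell(m)$. By~\eqref{eq:I}, $\deg\zeta_k^m\leq m\ell+k+1$, and these bounds
add up to $(2m+1)\binom{\ell}{2}=|\Cat_\ell(m)|$.

Now evaluate at the point $x_i=(m+1)i$, and put $t_j=x_j+m$. Since
$x_{j+1}=x_j+m+1$, Proposition~\ref{prop:short}(2) gives
\[
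\zeta_k^m(x_j-x_{j+1})=\ell\,g(t_j)^{\underline{m}}\cdot t_j^k
\qquad(1\leq j\leq\ell-1).
\]
The factor $g(t_j)^{\underline{m}}=g(x_j+1)\cdots g(x_j+m)$ is nonzero, because the
roots of $g$ are multiples of $m+1$. Up to nonzero row factors, this is therefore
the Vandermonde matrix of the distinct numbers $t_1,\dots,t_{\ell-1}$, and
Proposition~\ref{prop:saito} applies.
\end{proof}

\subsection{The Shi arrangement}\label{sec:shi}

For $1\leq k\leq\ell$, let
\[
h_k(t)=\prod_{1\leq i<k}(t-x_i+1)\prod_{k<i\leq\ell}(t-x_i-m+1),
\qquad
\tau_k^m=I\big(g(t)^{\underline{m-1}}\,h_k(t)\big).
\]

\begin{Theorem}[{\cite[Theorem 4.2]{sy}}]\label{thm:shi}
For all $\ell\geq2$ and $m\geq1$, the module $D(c\Shi_\ell(m))$ has the basis
$\widetilde{\tau}_1^m-\widetilde{\tau}_2^m,\dots,
\widetilde{\tau}_{\ell-1}^m-\widetilde{\tau}_\ell^m,\theta_0,\theta_E$.
\end{Theorem}

\begin{proof}
We use Proposition~\ref{prop:short} with $n=m-1$. By part (1), $\tau_k^m$ is
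tangent to all hyperplanes of $\Cat_\ell(m-1)$. The other hyperplanes of
$\Shi_\ell(m)$ are $x_u=x_v+m$ with $u<v$. On such a hyperplane, part (2) shows
that $\tau_k^m(x_v-x_u)$ is a multiple of the value of $h_k$ at $t=x_v+m-1=x_u-1$.
This value is zero, because $u<k$ or $v>k$. By~\eqref{eq:I},
$\deg\tau_k^m\leq m\ell$, and $(\ell-1)m\ell=|\Shi_\ell(m)|$.

Now evaluate at the point $x_i=mi$, and put $t_i=m(i+1)-1$ for $0\leq i\leq\ell$.
Then $x_i-1=t_{i-1}$ and $x_i+m-1=t_i$ for $1\leq i\leq\ell$, so
\[
h_k(t)=\prod_{\substack{0\leq i\leq\ell\\ i\neq k-1,\,k}}(t-t_i).
\]
For $1\leq j\leq\ell-1$, it follows that $h_k(t_j)=0$ unless $k=j$ or $k=j+1$.
Since $t_j-t_{j+1}=-(t_j-t_{j-1})$, we also have $h_{j+1}(t_j)=-h_j(t_j)\neq0$.
Let $B$ be the $(\ell-1)\times\ell$ matrix whose $j$-th row is $e_j-e_{j+1}$, where
$e_1,\dots,e_\ell$ are the standard unit vectors. Proposition~\ref{prop:short}(2)
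gives
\[
\tau_k^m(x_j-x_{j+1})=c_jB_{jk},
\qquad
c_j=\ell\,g(t_j)^{\underline{m-1}}\,h_j(t_j).
\]
Here $c_j\neq0$, because $g(t_j)^{\underline{m-1}}=g(x_j+1)\cdots g(x_j+m-1)$ and
the roots of $g$ are multiples of $m$.

Any $\ell-1$ columns of $B$ are independent, since $\ker B$ is spanned by
$(1,\dots,1)$. So Proposition~\ref{prop:saito} applies to any $\ell-1$ of the
fields $\tau_k^m$, and in particular every $\tau_k^m$ has degree exactly $m\ell$.
The differences of consecutive columns of $B$ form the matrix $BB^{\mathsf T}$,
which is the Cartan matrix of type $A_{\ell-1}$ and is invertible. So
Proposition~\ref{prop:saito} also applies to the fields $\tau_k^m-\tau_{k+1}^m$.
They too have degree $m\ell$, and hence their homogenizations are
$\widetilde{\tau}_k^m-\widetilde{\tau}_{k+1}^m$.
\end{proof}

\begin{Example}
Let $\ell=3$ and $m=1$. The matrix in Proposition~\ref{prop:saito}$(b)$ for
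$\zeta_0^1,\zeta_1^1$ at the point $(2,4,6)$, and the one for
$\tau_1^1-\tau_2^1,\tau_2^1-\tau_3^1$ at the point $(1,2,3)$, are respectively
\[
\begin{pmatrix}9&0\\0&-9\end{pmatrix}
\begin{pmatrix}1&3\\1&5\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}6&0\\0&-6\end{pmatrix}
\begin{pmatrix}2&-1\\-1&2\end{pmatrix}.
\]
\end{Example}

\begin{Remark}
The results on multiarrangements from which~\cite{sy} starts can now be read off as
consequences. Let $D(\B_\ell,\mu)$ be the $S$-module of vector fields $\delta$ such
that $(x_u-x_v)^\mu$ divides $\delta(x_u-x_v)$ for all $u<v$. Take $\mu=2m+1$ in
the Catalan case and $\mu=2m$ in the Shi case. Omit $\theta_E$ from the basis and
set $z=0$. The resulting $\ell$ fields lie in $D(\B_\ell,\mu)$. By the identity
$J=cQ$, their determinant is a nonzero constant times $\prod_{u<v}(x_u-x_v)^\mu$.
By Ziegler's version of Saito's criterion~\cite{zie}, any $\ell$ elements of
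$D(\B_\ell,\mu)$ with such a determinant form a basis. Finally, the restrictions of
$\widetilde{\zeta}_k^m$ and $\widetilde{\tau}_k^m$ to $z=0$ are
\[
\sum_{i,j=1}^\ell\Big(\int_{x_i}^{x_j}t^kg(t)^m\,dt\Big)\partial_i
\qquad\text{and}\qquad
\sum_{i,j=1}^\ell\Big(\int_{x_i}^{x_j}\frac{g(t)^m}{t-x_k}\,dt\Big)\partial_i ,
\]
because $t^r$ has an antidifference with leading term $t^{r+1}/(r+1)$. This
recovers \cite[Corollary~2.2 and Proposition~2.4]{sy} for $m\geq1$.
\end{Remark}

\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{aefy}
Abe T., Enomoto N., Feigin M., Yoshinaga M., Free reflection multiarrangements and
quasi-invariants, arXiv:2112.06738.

\bibitem{ath}
Athanasiadis C.A., On free deformations of the braid arrangement,
\textit{European J. Combin.} \textbf{19} (1998), 7--18.

\bibitem{bm}
Bandlow J., Musiker G., A new characterization for the $m$-quasiinvariants of $S_n$
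and explicit basis for two row hook shapes, \textit{J. Combin. Theory Ser.~A}
\textbf{115} (2008), 1333--1357.

\bibitem{er}
Edelman P.H., Reiner V., Free arrangements and rhombic tilings,
\textit{Discrete Comput. Geom.} \textbf{15} (1996), 307--340.

\bibitem{fwy}
Feigin M., Wang Z., Yoshinaga M., Integral expressions for derivations of
multiarrangements, \textit{Internat. J. Math.} \textbf{36} (2025), 2450085,
arXiv:2309.01287.

\bibitem{glp}
Gao R., Liao S., Pan X., Explicit bases for all free cones over Linial--Shi
intermediate arrangements of type $A_{\ell-1}$, arXiv:2612.09575.

\bibitem{gs}
Gao R., Si Y., The Bernoulli basis construction for the extended Shi and Catalan
arrangements of the type $A_{\ell-1}$, \textit{Comm. Algebra} (2026),
doi:10.1080/00927872.2026.2613926.

\bibitem{gww}
Guo W., Wang Y., Wang Z., An explicit basis for the extended Catalan arrangement of
type $D_\ell$, arXiv:2610.01866.

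\bibitem{kaw}
Kawanoue H., On the extended Catalan arrangement of type $B_\ell$,
\textit{Proc. Amer. Math. Soc.} \textbf{154} (2026), 1197--1206, arXiv:2411.05654.

\bibitem{kra}
Krattenthaler C., Advanced determinant calculus,
\textit{S\'em. Lothar. Combin.} \textbf{42} (1999), Art.~B42q.

\bibitem{ot}
Orlik P., Terao H., Arrangements of hyperplanes, \textit{Grundlehren der
Mathematischen Wissenschaften}, Vol.~300, Springer-Verlag, Berlin, 1992.

\bibitem{sai}
Saito K., Theory of logarithmic differential forms and logarithmic vector fields,
\textit{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{27} (1980), 265--291.

\bibitem{suy}
Suyama D., Uniform operator formulas for bases of extended Catalan and Shi
arrangements, arXiv:2612.05676.

\bibitem{st}
Suyama D., Terao H., The Shi arrangements and the Bernoulli polynomials,
\textit{Bull. Lond. Math. Soc.} \textbf{44} (2012), 563--570.

\bibitem{sy}
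Suyama D., Yoshinaga M., The primitive derivation and discrete integrals,
\textit{SIGMA} \textbf{17} (2021), 038, 9~pages, arXiv:2009.13710.

\bibitem{ter}
Terao H., Multiderivations of Coxeter arrangements,
\textit{Invent. Math.} \textbf{148} (2002), 659--674.

\bibitem{wang}
Wang Z., On the extended Shi arrangement of type $B_\ell$, arXiv:2609.17370.

\bibitem{yos-prim}
Yoshinaga M., The primitive derivation and freeness of multi-Coxeter arrangements,
\textit{Proc. Japan Acad. Ser.~A Math. Sci.} \textbf{78} (2002), 116--119.

\bibitem{yos-char}
Yoshinaga M., Characterization of a free arrangement and conjecture of Edelman and
Reiner, \textit{Invent. Math.} \textbf{157} (2004), 449--454.

\bibitem{zie}
Ziegler G.M., Multiarrangements of hyperplanes and their freeness, in Singularities
(Iowa City, IA, 1986), \textit{Contemp. Math.}, Vol.~90, Amer. Math. Soc.,
Providence, RI, 1989, 345--359.

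\end{thebibliography}
\end{document}
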